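\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cB}{\mathcal B}
\newcommand{\csm}{c_{\mathrm{SM}}}
\newcommand{\ssm}{s_{\mathrm{SM}}}
\newcommand{\cMa}{c_{\mathrm{Ma}}}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Fl}{Fl}
\DeclareMathOperator{\Eu}{Eu}

\begin{document}

\title[Chern classes of Richardson and positroid cells]{Positivity for Chern classes of Richardson cells and positroid cells in Grassmannians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Pi^\circ$ be an open positroid variety in the Grassmannian $\Gr(k,n)$. A conjecture of Kumar predicts that its Chern--Schwartz--MacPherson (CSM) class is a non-negative combination of the Schubert classes $\sigma_\kappa$. For all $k$, $n$ and $\Pi^\circ$, we prove that the coefficient of $\sigma_\kappa$ is non-negative whenever $\kappa$ does not contain the staircase $(3,2,1)$. When $\kappa$ is a hook we give a closed formula. This case includes the shape for which the stronger conjecture of Fomin and Kirillov was recently disproved. We also determine the effect of T-duality on CSM classes, and obtain a class which multiplies CSM classes of Schubert cells positively although it is not Schubert positive. As an application, we prove positivity of the corresponding coefficients of the Mather classes of Richardson varieties.
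\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}
Let $X$ be a complex projective manifold. MacPherson \cite{macpherson} attached a class $c_*(\varphi)\in A_*(X)$ to each constructible function $\varphi$ on $X$. The indicator function of a constructible set $W$ gives its Chern--Schwartz--MacPherson (CSM) class $\csm(W)$. The local Euler obstruction $\Eu_Y$ of a subvariety $Y$ gives its Mather class $\cMa(Y)$.

When $X$ is a flag manifold, one asks whether such classes expand positively in the Schubert basis. This is so for CSM classes of Schubert cells \cite{huh,AMSS}. Mihalcea and Singh \cite{MS} conjectured it for Mather classes of cominuscule Schubert varieties, and reduced it to the non-negativity of local Euler obstructions; for the latter see \cite{BFL,boe.fu,levan.raicu}.

The next case is that of a \emph{Richardson cell}, the intersection of two opposite Schubert cells. Kumar \cite{kumar} conjectured that its CSM class is again Schubert positive. Equivalently, the product of a Schubert class and the CSM class of a Schubert cell should be a non-negative combination of CSM classes of Schubert cells. This contains both the positivity for Schubert cells and the positivity of the ordinary Schubert structure constants.

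In this paper we study Kumar's conjecture for the Schubert classes pulled back from a Grassmannian $\Gr(k,n)$, that is, for Schur polynomials. It then becomes a statement about the open positroid varieties, or \emph{positroid cells}, $\Pi_f^\circ\subset\Gr(k,n)$. These are indexed by bounded affine permutations $f$. Set $\ell=n-k$. For a partition $\kappa$ in the $k\times \ell$ rectangle, let $\sigma_\kappa$ be the Schubert class of codimension $|\kappa|$ and let $\kappa^\vee$ be the complementary partition. Write
\begin{equation}\label{E:expansion}
\csm(\Pi_f^\circ)=\sum_\kappa a_{f,\kappa}\,\sigma_\kappa .
\end{equation}
Kumar's conjecture for multiplication by $\sigma_{\kappa^\vee}$ says that $a_{f,\kappa}\ge 0$ for all $f$; see Lemma \ref{lemma:test}.

Let $x_1,\ldots,x_k$ be the Chern roots of the dual tautological subbundle. Call a class \emph{CSM-positive} if multiplication by it, on the complete flag manifold, has a non-negative matrix in the basis of CSM classes of Schubert cells. Our main result combines Corollaries \ref{cor:theta} and \ref{cor:rows} with Theorems \ref{thm:hookformula} and \ref{thm:hookpos}.

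\begin{theorem}\label{thm:main}
Let $0<k<n$ and let $\Pi_f^\circ$ be any positroid cell in $\Gr(k,n)$.
\begin{enumerate}[label=(\alph*)]
\item If $\kappa$ is a hook, then $a_{f,\kappa}$ is a Taylor coefficient of an explicit rational function of two variables, and $a_{f,\kappa}\ge0$.
\item If $\kappa$ has at most two rows or at most two columns, then $a_{f,\kappa}\ge 0$.
\item The class $\displaystyle\Theta_k=\prod_{i=1}^k\frac{x_i}{1-x_i^2}$ is CSM-positive.
\end{enumerate}
In particular, Kumar's conjecture holds for multiplication by $\sigma_{\kappa^\vee}$ whenever $\kappa$ does not contain $(3,2,1)$.
\end{theorem}

For instance, if $\Pi_f^\circ$ is the dense cell, the coefficient of the hook $(p+1,1^q)$ is the coefficient of $x^py^q$ in
\[
\frac1{x+y}\left(\frac{(1+xy)^n\,\bigl(1-(x+y)^2\bigr)}{(1-x^2)^k(1-y^2)^\ell}-1\right).
\]
This series can have negative coefficients, as in Example \ref{ex:49}. Part (a) says that they never occur for hooks which fit in the rectangle.

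Our starting point is the pipe dream formula of Fan, Guo, Su and Xiong \cite{FGSX} for the Segre--MacPherson classes of positroid cells. For part (a) we evaluate it on one even and one odd variable, where it factors. We then make a change of variables whose Jacobian absorbs the factor $1-(x+y)^2$ up to a positive remainder.

Parts (b) and (c) come from comparing the cell of $f$ with the cell of the shifted permutation $i\mapsto f(i-1)$ in $\Gr(k-1,n)$. This shift is known as T-duality \cite{LPW}. Part (c) is not a case of Kumar's conjecture, since already $\Theta_2=\sigma_{11}+\sigma_{31}-\sigma_{22}+\cdots$ is not Schubert positive.

As an application, we show in Theorem \ref{thm:mather} that the Mather class of any Richardson variety in a Grassmannian has a non-negative coefficient at each $\sigma_\kappa$ with $\kappa\not\supset(3,2,1)$.

We do not prove Kumar's conjecture in general, even for Grassmannians. Nor do we address the log concavity conjecture of \cite{MS}.

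Fan, Guo and Xiong \cite{FGX} proved Kumar's conjecture for multiplication by hook Schur polynomials. This is the case where $\kappa^\vee$, rather than $\kappa$, is a hook. We use their Pieri rule in parts (b) and (c). A consequence of the conjecture, on the signs of Euler characteristics of triple intersections of Schubert cells, was established by Sch\"urmann, Simpson and Wang \cite{SSW}.

Another approach goes through the quadratic algebra of Fomin and Kirillov \cite{FK}, whose generators act on CSM classes by non-negative matrices \cite{lee:chern}. The nonnegativity conjecture of \cite{FK} would thus imply Kumar's conjecture in type A, and it holds for some shapes beyond hooks \cite{MPP}. However, Lee \cite{lee:counter} showed that it fails for $n=8$, $k=3$ and the shape $(4,4)$. In the $3\times5$ rectangle, $(4,4)$ is complementary to the hook $(5,1,1)$. Therefore part (a) cannot be deduced from positivity in that algebra.

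We work over $\C$, with non-equivariant Chow groups.

\section{CSM classes of Richardson cells}\label{sec:richardson}
MacPherson's transformation $c_*$ is linear, commutes with proper push-forward, and sends the constant function $1$ on a manifold $X$ to $c(TX)\cap[X]$. The \emph{Segre--MacPherson class} of a constructible set $W\subset X$ is $\ssm(W)=\csm(W)/c(TX)$.

Let $B$ and $B^-$ be the groups of upper and lower triangular matrices in $\mathrm{GL}_n$, and let $\Fl(n)=\mathrm{GL}_n/B$. For $u,v\in S_n$ set
\[
X_u^\circ=BuB/B,\qquad X^{v,\circ}=B^-vB/B,\qquad R_{v,u}^\circ=X_u^\circ\cap X^{v,\circ}.
\]
The Richardson cell $R^\circ_{v,u}$ is empty unless $v\le u$ in the Bruhat order. We need three known facts.
\begin{itemize}
\item The classes $\csm(X_u^\circ)$ and $\ssm(X^{v,\circ})$ form dual bases of $A^*(\Fl(n))$ for the intersection pairing \cite{AMSS}.
\item By transversality, $\csm(R_{v,u}^\circ)=\csm(X_u^\circ)\cdot\ssm(X^{v,\circ})$; see \cite{schurmann,AMSS}.
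\item Let $s_i$ be a simple reflection and $\partial_i$ the divided difference operator. Then $(\partial_i-s_i)\,\csm(X_u^\circ)=\csm(X_{us_i}^\circ)$ for all $u$; see \cite{AM}.
\end{itemize}
By the first two facts, every $\phi\in A^*(\Fl(n))$ satisfies
\begin{equation}\label{E:matrix}
\phi\cdot\csm(X_u^\circ)=\sum_v m_{v,u}(\phi)\,\csm(X_v^\circ),\qquad
m_{v,u}(\phi)=\int_{\Fl(n)}\phi\cdot\csm(R_{v,u}^\circ).
\end{equation}
Thus $\phi$ is CSM-positive exactly when all $m_{v,u}(\phi)\ge0$. Since products of non-negative matrices are non-negative, \emph{a product of CSM-positive classes is CSM-positive}.

A class on $\Gr(k,n)$ is called CSM-positive if its pull-back under $\pi:\Fl(n)\to\Gr(k,n)$ is. Symmetric functions define classes on $\Gr(k,n)$ by evaluation at $x_1,\ldots,x_k$. The Schur function $s_\kappa$ gives $\sigma_\kappa$ if $\kappa$ fits in the $k\times\ell$ rectangle, and zero otherwise. The following is a consequence of the Pieri rule for CSM classes.

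\begin{theorem}[\cite{FGX}]\label{thm:pieri}
The elementary and complete symmetric functions $e_j$ and $h_j$ are CSM-positive on every Grassmannian.
\end{theorem}

\section{Preliminaries on positroid cells}\label{sec:positroid}
\subsection{The positroid stratification}
Our reference is \cite{KLS}. An \emph{affine permutation} is a bijection $f:\Z\to\Z$ with $f(i+n)=f(i)+n$. These form a group $\widetilde S_n$, which contains the shift $\rho(i)=i+1$. Let $\cB(k,n)$ be the set of $f\in\widetilde S_n$ such that
\[
i\le f(i)\le i+n\ \text{ for all } i,\qquad \sum_{i=1}^n(f(i)-i)=kn .
\]
Write $E\in\Gr(k,n)$ as the row span of a matrix with columns $v_1,\ldots,v_n$, and set $v_{i+n}=v_i$. Define
\[
f_E(i)=\min\{j\ge i: v_i\in\operatorname{span}(v_{i+1},\ldots,v_j)\}.
\]
Then $f_E\in\cB(k,n)$, and the positroid cell of $f\in\cB(k,n)$ is $\Pi_f^\circ=\{E:f_E=f\}$. We will use the following properties.
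\begin{enumerate}[label=(P\arabic*)]
\item The positroid cells are the loci on which the ranks of all cyclic intervals of columns are fixed. Hence an intersection of opposite Schubert cells in $\Gr(k,n)$ is a union of positroid cells. Also, $E\mapsto E^\perp$ carries the positroid cells of $\Gr(k,n)$ to those of $\Gr(\ell,n)$.
\item If $f(i)=i+n$, then every $E\in\Pi_f^\circ$ contains the $i$-th coordinate axis.
\item Let $u$ be minimal in its coset $u(S_k\times S_\ell)$ and let $v\le u$. Then $\pi$ maps $R_{v,u}^\circ$ isomorphically onto a positroid cell. Every positroid cell arises in this way.
\end{enumerate}

\begin{lemma}\label{lemma:test}
A class $\phi\in A^*(\Gr(k,n))$ is CSM-positive if and only if
\[
\int_{\Gr(k,n)}\phi\cdot\csm(\Pi_f^\circ)\ge0\qquad\text{for all }f\in\cB(k,n).
\]
In particular, $\sigma_{\kappa^\vee}$ is CSM-positive if and only if $a_{f,\kappa}\ge0$ for all $f$.
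\end{lemma}
\begin{proof}
For $i\ne k$ the class $\pi^*\phi$ is $s_i$-invariant, so multiplication by it commutes with $\partial_i-s_i$. Therefore $m_{vs_i,us_i}(\pi^*\phi)=m_{v,u}(\pi^*\phi)$. It thus suffices to test the entries for which $u$ is minimal in its coset. By \eqref{E:matrix}, (P3) and the projection formula, these entries are zero if $v\not\le u$, and otherwise they are the integrals in the statement.
\end{proof}

\subsection{The pipe dream formula}
For a non-empty set $J\subset\Z/n$, regarded as a periodic subset of $\Z$, define $r_J\in\widetilde S_n$ by
\[
r_J(i)=\begin{cases}\min\{j\in J:j>i\}& \text{if } i\in J,\\ i&\text{if } i\notin J.\end{cases}
\]
Consider the polynomial with coefficients in the group ring $\Z[\widetilde S_n]$
\[
A(x)=\sum_{\emptyset\ne J\subset\Z/n}x^{\,n-|J|}\,r_J .
\]
We have $A(0)=\rho$, and $\rho$ commutes with $A(x)$. The element $r_J$ records one row of an $n$-periodic pipe dream, with elbows in the columns $J$ and crossings elsewhere. We write $[f]$ for the coefficient of $f$.

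\begin{theorem}[\cite{FGSX}]\label{thm:FGSX}
For $f\in\cB(k,n)$,
\[
\ssm(\Pi_f^\circ)=\frac{[f]\,A(x_1)\cdots A(x_k)}{\prod_{i=1}^k(1+x_i)^n}\quad\in A^*(\Gr(k,n)).
\]
\end{theorem}

Let $D_k=\prod_{i,j=1}^k(1+x_i-x_j)$. Since $c(T\Gr(k,n))=\prod_i(1+x_i)^n/D_k$, we obtain
\begin{equation}\label{E:csm}
\csm(\Pi_f^\circ)=\frac{[f]\,A(x_1)\cdots A(x_k)}{D_k}.
\end{equation}
The series $1/D_k$ has negative coefficients for $k\geq 2$, so this formula does not exhibit positivity.

We also need the usual commutativity of transfer matrices.

\begin{lemma}\label{lemma:commute}
$A(x)A(y)=A(y)A(x)$.
\end{lemma}
\begin{proof}
Let $V$ be the free module with basis $\epsilon_1,\ldots,\epsilon_n$ over $\Z[z_1^{\pm1},\ldots,z_n^{\pm1}]$, and let $Z\epsilon_i=z_i\epsilon_i$. Let $f\in\widetilde S_n$ act on $V^{\otimes n}$ as follows: if $f(i)=j+mn$ with $1\le i,j\le n$, move the $i$-th factor to position $j$ and apply $Z^m$ to it. The translates of $\epsilon_1\otimes\cdots\otimes\epsilon_n$ are linearly independent over $\Z$, so $\Z[\widetilde S_n]$ acts faithfully.

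Add a copy of $V$ in position $0$, and let $P_{0j}$ exchange the factors $0$ and $j$. Expanding the product gives
\[
\operatorname{Tr}_0\bigl(Z_0\,(x+P_{0n})\cdots(x+P_{01})\bigr)=A(x)+x^n(z_1+\cdots+z_n).
\]
The matrix $x+P$ satisfies the Yang--Baxter equation and commutes with $Z\otimes Z$. Hence the operators on the left commute for different values of $x$; see e.g. \cite{faddeev}. The last term on the right is a scalar.
\end{proof}

\section{T-duality and partitions with two rows}\label{sec:tduality}
In this section we compare the CSM classes of the cells of $f$ and $f\rho^{-d}$, and prove parts (b) and (c) of Theorem \ref{thm:main}.

\begin{theorem}\label{thm:tdual}
Let $0<m\le k<n$ and $d=k-m$. Let $f\in\cB(k,n)$, set $g=f\rho^{-d}$, and let $\phi$ be a symmetric function. Then
\[
\int_{\Gr(k,n)}\sigma_\ell^{\,d}\,\phi\cdot\csm(\Pi_f^\circ)=
\begin{cases}
\displaystyle\int_{\Gr(m,n)}\Theta_m^{\,d}\,\phi\cdot\csm(\Pi_g^\circ)&\text{if }g\in\cB(m,n),\\[2ex]
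0&\text{otherwise.}
\end{cases}
\]
\end{theorem}
\begin{proof}
The class $\sigma_\ell^d$ is represented by the subspaces containing a fixed $d$-dimensional space. They form a copy of $\Gr(m,n-d)$, on which the Chern roots restrict to $x_1,\ldots,x_m,0,\ldots,0$. Under this substitution the numerator in \eqref{E:csm} becomes
\[
[f]\,A(x_1)\cdots A(x_m)\rho^d=[g]\,A(x_1)\cdots A(x_m),
\]
and $D_k$ becomes $D_m\prod_{i\le m}(1-x_i^2)^d$.

Now regard $\Gr(m,n-d)$ as a subvariety of $\Gr(m,n)$. Its class there is $(x_1\cdots x_m)^d$. So the left hand side of the theorem equals
\[
\int_{\Gr(m,n)}\Theta_m^{\,d}\,\phi\cdot\frac{[g]\,A(x_1)\cdots A(x_m)}{D_m}.
\]
If $g\in\cB(m,n)$, we conclude by \eqref{E:csm}. The upper bound and the sum condition in the definition of $\cB(m,n)$ always hold for $g$. So in the remaining case $g(i)<i$ for some $i$. Since $r_J(i)\ge i$ for all $J$ and $i$, the numerator then vanishes.
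\end{proof}

\begin{corollary}\label{cor:theta}
The class $\Theta_m$ is CSM-positive on $\Gr(m,n)$.
\end{corollary}
\begin{proof}
If $m=n-1$, then $\Theta_m=e_m$ for degree reasons, and Theorem \ref{thm:pieri} applies. Assume $m\le n-2$ and let $g\in\cB(m,n)$.

Suppose $g(i)=i+n$ for some $i$. The class $e_m$ is represented by the subspaces of a general hyperplane, and by (P2) this locus misses the closure of $\Pi_g^\circ$. As $e_m$ divides $\Theta_m$, we get $\Theta_m\cdot\csm(\Pi_g^\circ)=0$.

Otherwise $f=g\rho$ belongs to $\cB(m+1,n)$, and Theorem \ref{thm:tdual} gives
\[
\int_{\Gr(m,n)}\Theta_m\cdot\csm(\Pi_g^\circ)=\int_{\Gr(m+1,n)}h_{n-m-1}\cdot\csm(\Pi_f^\circ).
\]
This is non-negative by Theorem \ref{thm:pieri} and Lemma \ref{lemma:test}. The same lemma now proves the claim.
\end{proof}

\begin{corollary}\label{cor:rows}
\leavevmode
\begin{enumerate}[label=(\alph*)]
\item Suppose that all Schubert classes of $\Gr(m,n)$ are CSM-positive. Then $a_{f,\kappa}\ge0$ for all $m\le k<n$, all $f\in\cB(k,n)$ and all $\kappa$ with at most $m$ rows.
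\item In every Grassmannian, $a_{f,\kappa}\ge0$ if $\kappa$ has at most two rows or at most two columns.
\end{enumerate}
\end{corollary}
\begin{proof}
For (a), set $d=k-m$ and $\lambda=(\ell-\kappa_m,\ldots,\ell-\kappa_1)$. The classical Pieri rule gives $\sigma_{\kappa^\vee}=\sigma_\ell^d\,\sigma_\lambda$. By Theorem \ref{thm:tdual}, the coefficient $a_{f,\kappa}$ is either zero or the integral of $\Theta_m^d\sigma_\lambda$ against the CSM class of a positroid cell in $\Gr(m,n)$. This class is a product of CSM-positive classes, so the integral is non-negative.

For (b), the hypothesis of (a) holds for $m\le2$ by Theorem \ref{thm:pieri}, because $s_{(i,j)}(x_1,x_2)=e_2^{\,j}h_{i-j}$. This proves the statement about rows. The isomorphism $E\mapsto E^\perp$ transposes partitions, so the statement about columns follows from (P1).
\end{proof}

\begin{example}
For the dense cell of $\Gr(2,5)$, formula \eqref{E:csm} gives $\csm(\Pi^\circ_{\rho^2})=1+\sigma_2+2\sigma_{11}$. On this Grassmannian $\Theta_2=\sigma_{11}+\sigma_{31}-\sigma_{22}+\sigma_{33}$. The pairing of the two classes is $1+1-2=0$. Thus Corollary \ref{cor:theta} bounds the coefficient of $\sigma_{11}$ from above, and here the bound is attained.
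\end{example}

\section{A formula for the hook coefficients}\label{sec:hooks}
\subsection{A factorization}
For $j\in\Z/n$, let $t_j\in\widetilde S_n$ exchange $j-1$ and $j$ periodically. For a proper subset $S\subset\Z/n$ with complement $J$, set $d_S=\rho^{-1}r_J$. Then $d_S$ is the product of the cycles $t_{j+m}\cdots t_{j+1}t_j$ over the maximal cyclic intervals $\{j,\ldots,j+m\}$ of $S$. Define
\[
L(x)=\rho^{-1}A(x)=\sum_{S\subsetneq\Z/n}x^{|S|}d_S,\qquad
L'(y)=\sum_{T\subsetneq\Z/n}y^{|T|}d_T^{-1}.
\]

Call $w\in\widetilde S_n$ \emph{of hook type} if $w=d_Sd_T^{-1}$ for some $S,T$ with $S\cup T\ne\Z/n$. Such a $w$ preserves an interval of $n$ consecutive integers. Its \emph{blocks} are the parts of the finest partition of $\Z$ into $w$-stable intervals. An integer is \emph{interior} if it is not an endpoint of its block. Counting modulo $n$, let
\begin{itemize}
\item $r$ be the number of blocks with one element;
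\item $c$ be the number of blocks with at least two elements;
\item $a$ be the number of interior $i$ with $w(i)\le i$;
\item $b$ be the number of interior $i$ with $w(i)\ge i$.
\end{itemize}
Every interior integer is counted by $a$ or by $b$, so
\begin{equation}\label{E:count}
r+2c+a+b\ge n .
\end{equation}

\begin{lemma}\label{lemma:factor}
Modulo terms of total degree at least $n$,
\[
[w]\,L(x)L'(y)\equiv\begin{cases}
x^ay^b(x+y)^c(1+xy)^r&\text{if $w$ is of hook type},\\ 0&\text{otherwise.}\end{cases}
\]
\end{lemma}
\begin{proof}
Pairs with $S\cup T=\Z/n$ have degree at least $n$, so we may discard them. Consider a remaining pair, and let $w=d_Sd_T^{-1}$. After a rotation we may assume that $0\notin S\cup T$, and we regard $w$ as a permutation of $\{0,\ldots,n-1\}$. Let $\varepsilon_j,\varepsilon'_j\in\{0,1\}$ indicate whether $j\in S$ and $j\in T$ respectively. Then $w=w_{n-1}$, where
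\[
w_0=1,\qquad w_j=t_j^{\varepsilon_j}\,w_{j-1}\,t_j^{\varepsilon'_j}\quad(1\le j\le n-1).
\]
Note that $w_j$ is a permutation of $\{0,\ldots,j\}$.

The transpositions used after step $j$ fix $0,\ldots,j-1$. Hence $j-1$ is the last element of its block of $w$ if and only if $w_j(j)=j$. Likewise it is the first element if and only if $w_{j-1}(j-1)=j-1$. For the same reason, $w(j-1)-(j-1)$ and $w_j(j-1)-(j-1)$ have the same sign.

If $w_{j-1}$ fixes $j-1$, then it commutes with $t_j$. Otherwise $w_{j-1}(j-1)<j-1$. We obtain the following possibilities for step $j$, where the weight is the sum of $x^{\varepsilon_j}y^{\varepsilon_j'}$ over the listed pairs.
\[
\begin{array}{c|c|l|c}
w_{j-1}\text{ fixes }j-1&(\varepsilon_j,\varepsilon_j')&\text{role of $j-1$ for $w$}&\text{weight}\\\hline
\text{yes}&(0,0),(1,1)&\text{one-element block}&1+xy\\
\text{yes}&(1,0),(0,1)&\text{first in a larger block}&x+y\\
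\text{no}&(0,0)&\text{last in a larger block}&1\\
\text{no}&(1,0)&\text{interior, }w(j-1)<j-1&x\\
\text{no}&(0,1)&\text{interior, }w(j-1)>j-1&y\\
\text{no}&(1,1)&\text{interior, }w(j-1)=j-1&xy
\end{array}
\]
Thus $w$ determines the row used at each step. Conversely, $w_j$ is determined by $w_{j-1}$ and the row.

Suppose that $w\ne1$, and let $j-1$ be the last element of a block with at least two elements. The third row shows that $j\notin S\cup T$ for \emph{every} remaining pair $(S,T)$ with product $w$. Rotate so that $j=0$. Then all these pairs are described by one recursion, and their generating function is the product of the weights of $0,\ldots,n-2$. The integer $n-1$ has weight $1$, so this product is $x^ay^b(x+y)^c(1+xy)^r$.

If $w=1$, then $S=T$, and the sum is $(1+xy)^n-(xy)^n$.
\end{proof}

\subsection{The formula}
We write $[x^py^q]$ for the coefficient of $x^py^q$ in a series.

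\begin{theorem}\label{thm:hookformula}
Let $f\in\cB(k,n)$ and $w=f\rho^{-k}$. Let $\kappa=(p+1,1^q)$ with $0\le p\le\ell-1$ and $0\le q\le k-1$. If $w$ is not of hook type, then $a_{f,\kappa}=0$. Otherwise
\[
a_{f,\kappa}=[x^py^q]\ \frac1{x+y}\left(\frac{x^ay^b\,(x+y)^c\,(1+xy)^r\,\bigl(1-(x+y)^2\bigr)}{(1-x^2)^k\,(1-y^2)^\ell}-\delta_{w,1}\right).
\]
\end{theorem}
\begin{proof}
We first lift \eqref{E:csm} to the completed ring $\widehat\Lambda$ of symmetric functions over $\Q$. Denote the power sums by $\mathsf p_m$. We have $L(0)=1$, and the coefficients of $L(x)$ commute by Lemma \ref{lemma:commute}. Writing $\log L(x)=\sum_{m\ge1}\alpha_mx^m$, we get
\[
\prod_{i\ge1}L(x_i)=\exp\Bigl(\sum_{m\ge1}\alpha_m\mathsf p_m\Bigr).
\]
Let $F_w\in\widehat\Lambda$ be the coefficient of $w$ in this product. Define $\widehat D_k\in\widehat\Lambda$ by
\[
\log\widehat D_k=\sum_{m\ge1}\frac{(-1)^{m-1}}m\sum_{i=0}^m(-1)^i\binom mi\mathsf p_i\,\mathsf p_{m-i},\qquad \mathsf p_0:=k .
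\]
In $k$ variables, $F_w$ and $\widehat D_k$ become the numerator and the denominator of \eqref{E:csm}. Hence $a_{f,\kappa}$ is the coefficient of $s_\kappa$ in $F_w/\widehat D_k$.

Let $\psi:\widehat\Lambda\to\Q[[x,y]]$ be the homomorphism $\mathsf p_m\mapsto x^m-(-y)^m$, $m\geq1$. It sends $s_{(p+1,1^q)}$ to $(x+y)x^py^q$, and it kills $s_\lambda$ for every non-empty $\lambda$ which is not a hook; see \cite[Ch.~I, \S3, Ex.~23]{macdonald}. The constant term of $F_w/\widehat D_k$ is $\delta_{w,1}$. Therefore
\begin{equation}\label{E:psi}
a_{f,\kappa}=[x^py^q]\ \frac1{x+y}\left(\frac{\psi(F_w)}{\psi(\widehat D_k)}-\delta_{w,1}\right).
\end{equation}
Since $p+q+1\le n-1$, we only need $\psi(F_w)$ modulo terms of degree at least $n$.

The exponential formula gives $\psi(F_w)=[w]\,L(x)L(-y)^{-1}$. Setting $x=-y$ in Lemma \ref{lemma:factor} shows that $L(-y)L'(y)\equiv(1-y^2)^n$ modulo $y^n$. Hence
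\[
\psi(F_w)\equiv(1-y^2)^{-n}\,[w]\,L(x)L'(y).
\]
Next, $\psi(\widehat D_k)$ is the product of $(1+\alpha-\beta)^{\mu_\alpha\mu_\beta}$ over the ordered pairs $\alpha,\beta\in\{x,-y,0\}$, with multiplicities $\mu_x=1$, $\mu_{-y}=-1$ and $\mu_0=k$. That is,
\[
\psi(\widehat D_k)=\frac{(1-x^2)^k}{(1-y^2)^k\,\bigl(1-(x+y)^2\bigr)} .
\]
Substituting these expressions in \eqref{E:psi} and applying Lemma \ref{lemma:factor} proves the theorem.
\end{proof}

\subsection{Examples}
\begin{example}\label{ex:38}
In $\Gr(3,8)$ take $f=t_1\rho^3$, whose cell has codimension one. Here $a=b=0$, $c=1$ and $r=6$. For the hook complementary to Lee's shape $(4,4)$ we find
\[
a_{f,(5,1,1)}=[x^4]\left(\frac{15x^2+5}{(1-x^2)^2}-\frac{12x^2+1}{(1-x^2)^3}\right)=45-42=3 .
\]
\end{example}

\begin{example}\label{ex:49}
The coefficients of the hooks $(p+1,1^q)$ for the dense cell of $\Gr(4,9)$ are as follows.
\[
\begin{array}{c|ccccc}
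&p=0&p=1&p=2&p=3&p=4\\\hline
q=0&0&3&0&6&0\\
q=1&4&0&13&0&24\\
q=2&0&16&0&32&0\\
q=3&10&0&39&0&13
\end{array}
\]
In the same series, the coefficient of $x^7y^2$ is $-4$. The corresponding hook does not fit in the $4\times5$ rectangle.
\end{example}

\section{Positivity of the hook coefficients}\label{sec:positivity}
By Example \ref{ex:49}, a proof of positivity has to use the bounds on $p$ and $q$. They enter through a change of variables. Set $s=x+y$, $z=xy$, and
\[
\xi=\frac{x(1-y^2)}{1+z},\qquad\eta=\frac{y(1-x^2)}{1+z}.
\]
Then $\Q[[x,y]]=\Q[[\xi,\eta]]$. Iterating the equations
\[
x=\xi\,\frac{1+xy}{1-y^2},\qquad y=\eta\,\frac{1+xy}{1-x^2}
\]
shows that $x$ and $y$ have non-negative coefficients as series in $\xi,\eta$. Consequently, \emph{a series with non-negative coefficients in $x,y$ has non-negative coefficients in $\xi,\eta$}.

A direct calculation gives
\begin{equation}\label{E:sumdiff}
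\xi-\eta=x-y,\qquad \xi+\eta=s\,\frac{1-z}{1+z}.
\end{equation}
With $x-y$ held fixed we have $\partial z/\partial s=s/2$. So the Jacobian is
\[
\mathcal J=\frac{\partial(\xi,\eta)}{\partial(x,y)}=\frac{1-z}{1+z}-\frac{s^2}{(1+z)^2}=\frac{1-z^2-s^2}{(1+z)^2}.
\]
Below, the inverses of $s$ and of $\xi+\eta$ are taken in the ring $\Q((x))[[y]]$.

\begin{lemma}\label{lemma:lagrange}
Let $p,q\ge0$ and set
\[
W_{p,q}=\frac{(1-z^2-s^2)\,(1+z)^{p+q}}{(1-x^2)^{q+1}(1-y^2)^{p+1}}.
\]
\begin{enumerate}[label=(\alph*)]
\item For every $G\in\Q[[x,y]]$ we have $[x^py^q]\,GW_{p,q}=[\xi^p\eta^q]\,G$.
\item $[x^py^q]\,W_{p,q}/(\xi+\eta)=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
We have
\[
\frac{W_{p,q}}{x^{p+1}y^{q+1}}=\frac{\mathcal J}{\xi^{p+1}\eta^{q+1}}.
\]
The series $\xi/x$ and $\eta/y$ have constant term $1$, so Jacobi's residue form of Lagrange inversion applies; see \cite{gessel}. It states that, for $i,j\in\Z$, the coefficient $[x^{-1}y^{-1}]\,\xi^i\eta^j\mathcal J$ is $1$ if $i=j=-1$ and $0$ otherwise. Expanding $G$ in $\xi,\eta$ proves (a).

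For (b), use the $y$-adically convergent expansion
\[
(\xi+\eta)^{-1}=\sum_{j\ge0}(-\eta)^j\xi^{-j-1}.
\]
After division by $\xi^{p+1}\eta^{q+1}$, the exponent of $\xi$ in each term is at most $-2$.
\end{proof}

\begin{theorem}\label{thm:hookpos}
For every $f\in\cB(k,n)$ and every hook $\kappa$ in the $k\times\ell$ rectangle, $a_{f,\kappa}\ge0$.
\end{theorem}
\begin{proof}
By Theorem \ref{thm:hookformula} we may assume that $w=f\rho^{-k}$ is of hook type. Write $\kappa=(p_0+1,1^{q_0})$, and set $p=p_0-a$ and $q=q_0-b$. Then $p\le\ell-1$ and $q\le k-1$. By \eqref{E:count},
\begin{equation}\label{E:bound}
p+q\le n-2-a-b\le r+2c-2 .
\end{equation}

\emph{Case 1: $w\ne1$.} Then $c\ge1$, and
\[
a_{f,\kappa}=[x^py^q]\,(1-s^2)\Phi,\qquad\text{where}\quad
\Phi=\frac{s^{c-1}(1+z)^r}{(1-x^2)^k(1-y^2)^\ell}.
\]
This vanishes if $p<0$ or $q<0$, so assume $p,q\ge0$. Split $1-s^2=z^2+(1-z^2-s^2)$ and apply Lemma \ref{lemma:lagrange}(a) to the second part. We obtain
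\begin{equation}\label{E:positive}
a_{f,\kappa}=[x^py^q]\,z^2\Phi+[\xi^p\eta^q]\,G,\qquad
G=\frac{s^{c-1}(1+z)^{r-p-q}}{(1-x^2)^{k-1-q}(1-y^2)^{\ell-1-p}}.
\end{equation}
The first summand is non-negative, since $\Phi$ has non-negative coefficients. By \eqref{E:sumdiff} we have $s/(1+z)^2=(\xi+\eta)/(1-z^2)$. Hence
\[
G=\left(\frac{\xi+\eta}{1-z^2}\right)^{c-1}\frac{(1+z)^{r+2c-2-p-q}}{(1-x^2)^{k-1-q}(1-y^2)^{\ell-1-p}} .
\]
All four exponents are non-negative, by \eqref{E:bound} and the bounds on $p$ and $q$. So $G$ has non-negative coefficients in $\xi,\eta$, and the second summand is non-negative too.

\emph{Case 2: $w=1$.} Then $a=b=c=0$ and $r=n$. The series $1/s$ is homogeneous of degree $-1$, so it does not contribute to the coefficient of $x^py^q$. Thus
\[
a_{f,\kappa}=[x^py^q]\,\frac{(1+z)^n(1-s^2)}{s\,(1-x^2)^k(1-y^2)^\ell}
=[x^py^q]\;W_{p,q}\cdot\frac{M\,(1+z)^2(1-s^2)}{s\,(1-z^2-s^2)},
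\]
where
\[
M=\left(\frac{1+z}{1-x^2}\right)^{k-1-q}\left(\frac{1+z}{1-y^2}\right)^{\ell-1-p}.
\]
The two fractions in $M$ equal $1+sx/(1-x^2)$ and $1+sy/(1-y^2)$. Therefore both $M$ and $(M-1)/s$ are power series with non-negative coefficients in $x,y$.

Using \eqref{E:sumdiff} and the identity $(1-z^2)(1-s^2)=(1-z^2-s^2)+z^2s^2$, we find
\[
\frac{M\,(1+z)^2(1-s^2)}{s\,(1-z^2-s^2)}
=\frac M{\xi+\eta}\left(1+\frac{z^2s^2}{1-z^2-s^2}\right)=\frac1{\xi+\eta}+G',
\]
where
\[
G'=\frac{1+z}{1-z}\left(\frac{M-1}s+\frac{Mz^2s}{1-z^2-s^2}\right).
\]
Both parts of Lemma \ref{lemma:lagrange} now give $a_{f,\kappa}=[\xi^p\eta^q]\,G'$. The series $G'$ has non-negative coefficients in $x,y$, and hence also in $\xi,\eta$.
\end{proof}

In Example \ref{ex:38} the series $G$ is the constant $1$, and \eqref{E:positive} reads $a_{f,(5,1,1)}=[x^2](1-x^2)^{-3}=3$.

A partition which does not contain $(3,2,1)$ has at most two columns, or is a hook, or has at most two rows. This completes the proof of Theorem \ref{thm:main}.

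\section{Mather classes of Richardson varieties}\label{sec:mather}
We end with the consequence for Mather classes. The passage from CSM classes to Mather classes follows the argument given for Schubert varieties in \cite[\S10]{MS}.

\begin{theorem}\label{thm:mather}
Let $R=Y\cap Y'$ be a Richardson variety in $X=\Gr(k,n)$, where $Y$ and $Y'$ are Schubert varieties for $B$ and $B^-$ respectively. If $\kappa$ does not contain $(3,2,1)$, then the coefficients of $\sigma_\kappa$ in $\cMa(R)$ and in $\csm(R)$ are non-negative. The same holds for the CSM class of any intersection of opposite Schubert cells in $X$.
\end{theorem}
\begin{proof}
By (P1), an intersection of opposite Schubert cells is a disjoint union of positroid cells, and hence so is $R$. The statements about CSM classes follow from Theorem \ref{thm:main} by additivity.

Consider the morphism
\[
B\times B^-\times X\to X\times X,\qquad (g,g',E)\mapsto(gE,g'E).
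\]
It is smooth, because the Lie algebras of $B$ and $B^-$ span $\mathfrak{gl}_n$. The preimage of $Y\times Y'$ is $B\times B^-\times R$. Local Euler obstructions are multiplicative on products and are preserved by smooth pull-back; see \cite[\S3]{MS}. Therefore
\[
\Eu_R=\Eu_Y\cdot\Eu_{Y'}.
\]
Each factor is constant on the corresponding Schubert cells. Each is also non-negative, since in a Grassmannian its values are those of Kazhdan--Lusztig polynomials at $1$ \cite{BFL,MS}. So $\Eu_R$ is a non-negative combination of indicator functions of positroid cells. We conclude by applying $c_*$ and Theorem \ref{thm:main}.
\end{proof}

\end{document}
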